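\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

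\title{Doubly nonlinear SPDEs in divergence form\\
  without potential or symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study SPDEs with multiplicative Wiener noise and drift
  $-\div\gamma(\nabla\cdot)+\beta(\cdot)$ on a Lipschitz domain, where
  $\gamma$ and $\beta$ are arbitrary everywhere defined maximal
  monotone graphs and $\gamma$ is coercive. We prove well-posedness
  among strong solutions with a renormalization property. If $\gamma$
  has a potential, this property can be replaced by the energy
  inequality, and if the potential is symmetric at infinity it can be
  dropped. An example shows that, without symmetry, strong solutions
  of finite energy need not be unique.
\end{abstract}

\section{Introduction}
Fix a bounded Lipschitz domain $D\subset\R^d$ and a time $T>0$. The
subject of this paper is the problem
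\begin{equation}\label{eq:0}
  \begin{cases}
    du-\div\gamma(\nabla u)\,dt+\beta(u)\,dt\ni B(t,u)\,dW
      &\text{in }(0,T)\times D,\\
    u=0 &\text{on }(0,T)\times\partial D,\\
    u(0)=u_0 &\text{in }D.
  \end{cases}
\end{equation}
Here $W$ is a cylindrical Wiener process, $B$ is Lipschitz continuous,
and $\gamma$, $\beta$ are maximal monotone graphs defined on all of
$\R^d$ and $\R$. Apart from a normalization at the origin, all we ask
of the drift is that $\gamma$ be coercive (see \S\ref{sec:main}).

If $\beta=0$ and $\gamma$ is a function obeying polynomial bounds of
Leray--Lions type, \eqref{eq:0} is covered by the variational theory
of Pardoux and of Krylov and Rozovski\u{\i} \cite{Pard,KR,LR}. Without
growth bounds, $\gamma(\nabla u)$ and $\beta(u)$ can only be expected
to be integrable, and other methods are needed. The closest earlier
result is due to Marinelli and Scarpa \cite[Theorem~2.2]{MS}, and
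builds on \cite{MS-AP,MS-div,Sca}. They prove well-posedness on smooth
domains when $\gamma=\partial k$ and $\beta=\partial j$, with $k$
superlinear, under the symmetry conditions
\begin{equation}\label{eq:sym}
  \limsup_{\abs{z}\to\infty}\frac{k(z)}{k(-z)}<\infty,\qquad
  \limsup_{\abs{r}\to\infty}\frac{j(r)}{j(-r)}<\infty.
\end{equation}
A condition of this type also appears for porous media equations in
\cite{BDR}. It provides the two-sided bounds behind It\^o's formula
for $\norm{u}^2_{L^2}$, and it excludes terms as simple as
$\beta(r)=e^r-1$.

More recent work allows fluxes $A(t,x,\nabla u)$ that are not
gradients, provided that $A(z)\cdot z$ controls $M(z)+M^*(A(z))$ for
an \emph{even} convex function $M$. In the deterministic case,
Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} prove existence,
and uniqueness if $M$ is isotropic. In the stochastic case, Gwiazda,
Wo\'znicki, Wr\'oblewska-Kami\'nska and Zimmermann \cite{GWWZ}
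construct solutions for single-valued, strictly monotone $A$ and
isotropic $M$ of growth at most $\exp(C\abs{z}^a)$, $a<2$. These
papers allow dependence on $(t,x)$, which we do not consider. For
stationary problems with a potential, minimizers are characterized
without symmetry by an Euler--Lagrange inequality in \cite{KK}.

We remove both conditions in \eqref{eq:sym} and the assumption that
$\gamma$ has a potential, and we put no growth or Orlicz-type
condition in their place. We obtain strong solutions with all the
integrability properties of \cite{MS}, and prove that they are unique
among those satisfying a chain rule (Theorem~\ref{thm:main}). We then
examine when this extra property is needed. For every subdifferential
$\gamma$ the energy inequality is enough. If $k$ satisfies
\eqref{eq:sym}, no extra property is needed, whatever $\beta$ is
(Theorem~\ref{thm:energy}), so the theorem of \cite{MS} is a special
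case. Finally, the uniqueness statement of \cite{MS} becomes false if
the condition on $k$ is simply deleted (Theorem~\ref{thm:ex}).

The proofs use monotonicity to obtain one-sided bounds, which replace
the two-sided bounds given by \eqref{eq:sym}. For existence, we apply
the Arzel\`a--Ascoli theorem to the pathwise solution maps of
regularized equations. This gives a convergent subsequence that is
independent of $\omega$ and of the data, before any uniqueness is
known. The equicontinuity estimate is the one used for Skorokhod
problems by R\u{a}\c{s}canu \cite{Ras}. The limit is identified
through the Fitzpatrick function \cite{Fitz}, which was applied to
multivalued stochastic equations in \cite{RR}. Uniqueness is proved by
Kruzhkov's doubling of variables \cite{Kru}, implemented through
It\^o's product rule as in \cite{DV} (see also \cite{SZ} for
renormalized solutions of the stochastic $p$-Laplace equation). At the
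boundary we use a smooth variant of Carrillo's splitting into positive
and negative levels \cite{Car}. Theorem~\ref{thm:energy} relies on the
time regularization of Landes \cite{Lan}. The counterexample adapts to
an autonomous integrand the checkerboard of Zhikov \cite{Zhi}, in the
form with a solenoidal field used in \cite{BDS}.

To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:ex} are new
also for $B=0$. Section~\ref{sec:main} contains the assumptions and
the statements, and Sections~\ref{sec:proof}--\ref{sec:ex} the proofs.

\section{Main results}\label{sec:main}
We write $H=L^2(D)$, with norm $\norm{\cdot}$ and scalar product
$\ip{\cdot}{\cdot}$. The process $W$ is a cylindrical Wiener process
on a separable Hilbert space $U$, defined on a filtered probability
space $(\Omega,\cF,(\cF_t),\mathbb{P})$ with the usual conditions. The
space $\cL^2$ of Hilbert--Schmidt operators from $U$ to $H$ is
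identified with $L^2(D;U)$. Thus, for $G\in\cL^2$, the expressions
$\abs{G(x)}$ and $G(x)\cdot G(y)$ refer to the norm and scalar product
of $U$. We set $Q=\Omega\times(0,T)\times D$, with the product
measure. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\gamma\subset\R^d\times\R^d$ is maximal monotone with
  domain $\R^d$, $0\in\gamma(0)$, and
  \[
    \lim_{\abs{z}\to\infty}\ \inf_{\sigma\in\gamma(z)}
    \frac{\sigma\cdot z}{\abs{z}}=+\infty.
  \]
\item[(A2)] $\beta\subset\R\times\R$ is maximal monotone with domain
  $\R$, and $0\in\beta(0)$.
\item[(A3)] $B:\Omega\times[0,T]\times H\to\cL^2$ is progressively
  measurable for each fixed value of the last argument. There is a
  constant $N_B$ such that $\norm{B(\omega,t,0)}_{\cL^2}\le N_B$ and
  $B(\omega,t,\cdot)$ is $N_B$-Lipschitz for all $(\omega,t)$.
\end{itemize}
The initial datum always belongs to $L^2(\Omega,\cF_0;H)$.

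\begin{defi}\label{def:strong}
  A \emph{strong solution} to \eqref{eq:0} is a triplet $(u,\eta,\xi)$
  of measurable adapted processes with
  \begin{gather*}
    u\in L^2(\Omega;C([0,T];H))\cap
      L^1(\Omega\times(0,T);W^{1,1}_0(D)),\\
    \eta\in L^1(Q)^d,\qquad
    \xi,\ \eta\cdot\nabla u,\ \xi u\in L^1(Q),
  \end{gather*}
  such that $\eta\in\gamma(\nabla u)$ and $\xi\in\beta(u)$ a.e.\ in
  $Q$ and, with $G:=B(\cdot,u)$, almost surely
  \begin{equation}\label{eq:weak}
    \ip{u(t)}{\phi}+\int_0^t\!\!\int_D(\eta\cdot\nabla\phi+\xi\phi)
    =\ip[\Big]{u_0+\int_0^tG\,dW}{\phi}
  \end{equation}
  for all $t\in[0,T]$ and $\phi\in C_c^\infty(D)$.
\end{defi}
This is the class in which existence and uniqueness are stated in
\cite{MS}. By the approximation \eqref{eq:Pi} below, \eqref{eq:weak}
extends to all $\phi\in W^{1,\infty}(D)\cap H^1_0(D)$.

For a smooth function $\Theta(x,c)$ on $\R^d\times\R$, primes denote
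derivatives in $c$, and $\nabla_x$ is the gradient at fixed $c$. With
a triplet $(u,\eta,\xi)$ and a coefficient $G$ we associate
\begin{align*}
  \cI_\Theta(t)&:=\int_D\bigl(\Theta(x,u_0)-\Theta(x,u(t))\bigr)
     +\int_0^t\ip{\Theta'}{G\,dW}
     -\int_0^t\!\!\int_D\Bigl(\eta\cdot\nabla_x\Theta'+\xi\Theta'
       -\tfrac12\Theta''\abs{G}^2\Bigr),\\
  \cE(t)&:=\tfrac12\norm{u_0}^2-\tfrac12\norm{u(t)}^2
     +\int_0^t\ip{u}{G\,dW}+\tfrac12\int_0^t\norm{G}^2_{\cL^2},
\end{align*}
where the derivatives of $\Theta$ are evaluated at $(x,u(s,x))$. Let
\[
  \cO:=(\R^d\times\R)\setminus(\partial D\times\{0\}).
\]
If $\Theta\in C_c^\infty(\cO)$, then $\Theta'(x,u)$ vanishes on
$\partial D$, and a formal application of It\^o's formula gives
$\cI_\Theta(t)=\int_0^t\int_D\Theta''\,\eta\cdot\nabla u$. We require
this identity up to a dissipation at the boundary.

\begin{defi}\label{def:ren}
  A strong solution is \emph{renormalized} if there is a random
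  positive measure $\mu$ on $[0,T]\times\partial D\times\R$, of finite
  expected mass, such that for every $\Theta\in C_c^\infty(\cO)$,
  almost surely,
  \begin{equation}\label{eq:ren}
    \cI_\Theta(t)=\int_0^t\!\!\int_D\Theta''(x,u)\,\eta\cdot\nabla u
    +\int_{[0,t]\times\partial D\times\R}\Theta''\,d\mu
    \qquad\forall t\in[0,T].
  \end{equation}
\end{defi}

\begin{thm}\label{thm:main}
  Assume \textup{(A1)--(A3)}. For every $u_0\in L^2(\Omega,\cF_0;H)$,
  problem \eqref{eq:0} has a predictable renormalized strong solution
  $(u,\eta,\xi)$ that satisfies, almost surely, the energy inequality
  \begin{equation}\label{eq:en}
    \int_0^t\!\!\int_D(\eta\cdot\nabla u+\xi u)\le\cE(t)
    \qquad\forall t\in[0,T].
  \end{equation}
  All renormalized strong solutions with initial datum $u_0$ have the
  same $u$ and the same $-\div\eta+\xi$. The map $u_0\mapsto u$ is
  Lipschitz continuous from $L^2(\Omega,\cF_0;H)$ to
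  $L^2(\Omega;C([0,T];H))$.

  If $D$ is an arbitrary bounded open set, such solutions still exist,
  and they can be chosen so that $u_0\mapsto u$ is Lipschitz
  continuous.
\end{thm}

Next we consider two conditions on $\gamma$: there is a constant $C$
such that, for all $(z,\sigma),(z',\sigma')\in\gamma$,
\begin{align}
  \sigma\cdot z'&\le C(1+\sigma\cdot z+\sigma'\cdot z'),\label{eq:one}\\
  \abs{\sigma\cdot z'}&\le C(1+\sigma\cdot z+\sigma'\cdot z').\label{eq:two}
\end{align}

\begin{thm}\label{thm:energy}
  Assume \textup{(A1)--(A3)}, and let $(u,\eta,\xi)$ be the solution
  given by Theorem~\ref{thm:main}.
  \begin{itemize}
  \item[\textup{(i)}] If \eqref{eq:one} holds, then \eqref{eq:en} is
    an equality. Moreover, any strong solution with the same initial
    datum that satisfies \eqref{eq:en} in expectation, for every $t$,
    has first component $u$.
  \item[\textup{(ii)}] If \eqref{eq:two} holds, any strong solution
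    with the same initial datum has first component $u$.
  \end{itemize}
\end{thm}

Suppose that $\gamma=\partial k$, with $k\ge0$ and $k(0)=0$. Then
$k^*\ge0$ and $k(z)+k^*(\sigma)=\sigma\cdot z$ on $\gamma$. Hence
superlinearity of $k$ implies the coercivity in (A1), and
\begin{equation}\label{eq:FY}
  \sigma\cdot z'\le k^*(\sigma)+k(z')
  \le\sigma\cdot z+\sigma'\cdot z',
\end{equation}
so that \eqref{eq:one} always holds. If $k$ satisfies \eqref{eq:sym},
then $k(-z')\le C(1+k(z'))$, and the same computation gives
\eqref{eq:two}. Theorems~\ref{thm:main} and~\ref{thm:energy}(ii)
therefore contain \cite[Theorem~2.2]{MS}, with no symmetry assumption
on $j$. The next result shows that the assumption on $k$ cannot be
omitted from that theorem, and that (ii) fails under \eqref{eq:one}
alone.

\begin{thm}\label{thm:ex}
  Let $d\ge2$, $1<p<2<q$, $B=0$, $\beta(r)=r$, and $\gamma=\nabla k$,
  where
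  \[
    k(z)=\frac1p\abs{z}^p+\frac1q\bigl((z_1^+)^q+(z_2^+)^q\bigr).
  \]
  On every bounded Lipschitz domain there is a deterministic
  $u_0\in H$ for which \eqref{eq:0} has two strong solutions with
  different first components.
\end{thm}

\begin{rmk}
  Young's inequality shows that \eqref{eq:one} also holds whenever
  $M(z)+M^*(\sigma)\le C(1+\sigma\cdot z)$ on $\gamma$ for some convex
  $M\ge0$ with $M(0)=0$. Theorem~\ref{thm:main} goes beyond all such
  conditions. For instance, in $\R^2$ the field
  $\gamma(z)=z+\log(1+\abs{z}^2)z^\perp$ satisfies (A1), because
  $\gamma(z)\cdot z=\abs{z}^2$ and
  \[
    h\cdot D\gamma(z)h
    =\abs{h}^2+\frac{2(z\cdot h)(z^\perp\cdot h)}{1+\abs{z}^2}\ge0,
  \]
  but it violates \eqref{eq:one} for $z'=z^\perp$. We do not know
  whether \eqref{eq:en} alone implies uniqueness when \eqref{eq:one}
  fails.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
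We abbreviate $\zeta=(\eta,\xi)$ and $Lv=(\nabla v,v)$, so that
$\zeta\cdot Lu=\eta\cdot\nabla u+\xi u$. The \emph{additive equation
with data $(u_0,G)$} is \eqref{eq:0} with $B(t,u)$ replaced by a given
progressively measurable $G\in L^2(\Omega\times(0,T);\cL^2)$. The
regularity of $\partial D$ is used only in \S\ref{ssec:uniq}.

\subsection{Preliminaries}
\begin{lemma}\label{lm:lim}
  On a finite measure space the following hold.
  \begin{itemize}
  \item[\textup{(a)}] Let $h_n\to h$ in measure and $g_n\to g$ in
    $L^1$. If $h_n\le g_n$, then $\limsup\int h_n\le\int h$. If
    $\abs{h_n}\le g_n$, then $h_n\to h$ in $L^1$.
  \item[\textup{(b)}] Let $f_n\to f$ weakly in $L^1$, and let
    $\psi_n\to\psi$ in measure, with $(\psi_n)$ uniformly bounded.
    Then $\psi_nf_n\to\psi f$ weakly in $L^1$.
  \item[\textup{(c)}] In \textup{(b)}, suppose also that $\psi_n\ge0$,
    that $F$ is convex and lower semicontinuous with values in
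    $[0,\infty]$, and that $(F(f_n))$ is bounded in $L^1$. Then
    $\int\psi F(f)\le\liminf\int\psi_nF(f_n)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (a) follows from the theorems of Fatou and Vitali, and (b) from
  the uniform integrability of $(f_n)$. For (c), pass to a subsequence
  realizing the lower limit along which $\psi_n\to\psi$ a.e. On a set
  $E$ where this convergence is uniform,
  $\int\psi_nF(f_n)\ge\int_E\psi F(f_n)-o(1)$. The convex functional
  $f\mapsto\int_E\psi F(f)$ is weakly lower semicontinuous on $L^1$,
  and Egorov's theorem concludes the proof.
\end{proof}

The Fitzpatrick function of $\gamma$ is
\[
  F(z,\sigma):=\sup_{(z',\sigma')\in\gamma}
  (\sigma\cdot z'+\sigma'\cdot z-\sigma'\cdot z').
\]
It is convex and lower semicontinuous, and $F\ge0$ because
$(0,0)\in\gamma$. Maximal monotonicity gives (see \cite{Fitz})
\begin{equation}\label{eq:fitz}
  F(z,\sigma)\ge\sigma\cdot z,
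  \quad\text{with equality if and only if }\sigma\in\gamma(z).
\end{equation}
We write $\beta=\partial j$, with $j\ge0$ convex and $j(0)=0$.

For $\lambda\in(0,1]$, let $\gamma_\lambda$ and $\beta_\lambda$ be the
Yosida approximations, and put $\gamma^\lambda:=\gamma_\lambda+\lambda I$.
Recall that $\gamma_\lambda(z)\in\gamma(z-\lambda\gamma_\lambda(z))$,
and likewise for $\beta$.

\begin{lemma}\label{lm:coer}
  For every $R>0$ there is $C_R$ such that, for all $\lambda\in(0,1]$,
  $z\in\R^d$ and $r\in\R$,
  \begin{equation}\label{eq:coer}
    R\bigl(\abs{z}+\abs{\gamma^\lambda(z)}+\abs{\beta_\lambda(r)}\bigr)
    \le\gamma^\lambda(z)\cdot z+\beta_\lambda(r)r+C_R.
  \end{equation}
\end{lemma}
\begin{proof}
  Since $R$ is arbitrary, constant factors in front of the products on
  the right are immaterial. Being everywhere defined, $\gamma$ and
  $\beta$ are bounded by some $c_R$ on the ball of radius $R$. Let
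  $(p,\sigma)\in\gamma$. Coercivity gives
  $R\abs{p}\le\sigma\cdot p+C_R$ for every $R$. Monotonicity, applied
  to $p$ and $R\sigma/\abs{\sigma}$, then gives
  \[
    R\abs{\sigma}\le\sigma\cdot p+c_R(\abs{p}+R)\le2\sigma\cdot p+C_R'.
  \]
  Now take $\sigma=\gamma_\lambda(z)$ and $p=z-\lambda\sigma$, and
  note that $\abs{z}+\abs{\gamma^\lambda(z)}\le3(\abs{p}+\abs{\sigma})$
  and $\sigma\cdot p\le\gamma^\lambda(z)\cdot z$. Finally,
  $R\abs{\beta_\lambda(r)}\le\beta_\lambda(r)r$ if $\abs{r}\ge R$, and
  $\abs{\beta_\lambda(r)}\le c_R$ otherwise.
\end{proof}

\subsection{Strong convergence of regularized solutions}
The operator
$A_\lambda v:=-\div\gamma^\lambda(\nabla v)+\beta_\lambda(v)$ is
monotone, coercive and Lipschitz continuous from $H^1_0(D)$ to
$H^{-1}(D)$. By the variational theory
\cite[Theorems~4.2.4 and~4.2.5]{LR}, the equation
\[
  du_\lambda+A_\lambda u_\lambda\,dt=G\,dW,\qquad u_\lambda(0)=u_0,
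\]
has a unique adapted solution in
$L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T);H^1_0(D))$, and
It\^o's formula holds for the square of its $H$-norm. Monotonicity and
the Burkholder--Davis--Gundy inequality give, for two sets of data,
\begin{equation}\label{eq:lip}
  \E\sup_{s\le t}\norm{u_\lambda(s)-\tilde u_\lambda(s)}^2
  \le C\Bigl(\E\norm{u_0-\tilde u_0}^2
  +\E\int_0^t\norm{G-\tilde G}^2_{\cL^2}\Bigr),
\end{equation}
where $C$ is an absolute constant.

\begin{prop}\label{prop:conv}
  There is a sequence $\lambda_n\to0$ such that, for all data
  $(u_0,G)$, the solutions $u_{\lambda_n}$ converge in
  $L^2(\Omega;C([0,T];H))$. The limit $\cS(u_0,G)$ satisfies
  \eqref{eq:lip}.
\end{prop}
\begin{proof}
  Let $V$ be the closure of $C_c^\infty(D)$ in the norm
  $\sup(\abs{v}+\abs{\nabla v})$, and let $\cM$ be the separable
  Banach space of all $m\in C([0,T];V)$ with $m(0)=0$. For
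  $(v_0,m)\in H\times\cM$, let $v=S_\lambda(v_0,m)$ be the unique
  solution in $C([0,T];H)\cap L^2(0,T;H^1_0(D))$ of
  \[
    v+\int_0^\cdot A_\lambda v=v_0+m.
  \]
  It is obtained by solving the deterministic monotone equation for
  $v-m$. Put $\zeta=(\gamma^\lambda(\nabla v),\beta_\lambda(v))$.

  \emph{Step 1: equicontinuity.} For $\phi\in V$ we have
  \[
    \tfrac12\norm{v(t)-m(t)-\phi}^2+\int_0^t\!\!\int_D\zeta\cdot Lv
    =\tfrac12\norm{v_0-\phi}^2+\int_0^t\!\!\int_D\zeta\cdot L(m+\phi).
  \]
  By \eqref{eq:coer} with any $R\ge1+\norm{m}_{\cM}+\norm{\phi}_V$,
  \begin{equation}\label{eq:det}
    \tfrac12\norm{v(t)-m(t)-\phi}^2
    +\int_0^t\!\!\int_D(\abs{\nabla v}+\abs{\zeta})
    \le\tfrac12\norm{v_0-\phi}^2+C_R\abs{D}\,t.
  \end{equation}
  For a second pair $(\tilde v_0,\tilde m)$, monotonicity gives
  \[
    \tfrac12\norm{(v-m)(t)-(\tilde v-\tilde m)(t)}^2
    \le\tfrac12\norm{v_0-\tilde v_0}^2
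    +\norm{m-\tilde m}_{\cM}\int_0^T\!\!\int_D\abs{\zeta-\tilde\zeta}.
  \]
  Together with \eqref{eq:det} for $\phi=0$, this shows that the maps
  $S_\lambda:H\times\cM\to C([0,T];H)$ are uniformly bounded and
  equicontinuous on bounded sets.

  \emph{Step 2: compactness.} Let $v_0\in V$ and
  $m\in\cM\cap C^1([0,T];V)$, so that $\dot v+A_\lambda v=\dot m$. Put
  $b(t)=\norm{v_0}_V+t\sup_s\norm{\dot m(s)}_V$. Testing with
  $(v-b)^+$ and $(v+b)^-$ gives $\abs{v}\le b(T)$. By \eqref{eq:det}
  with $\phi=v_0$, we have $\norm{v(h)-v_0}\le C\sqrt h$, where $C$
  does not depend on $\lambda$. Comparing $v$ with its time translate,
  we get
  \[
    \norm{v(t+h)-v(t)}\le C\sqrt h
    +\int_0^{T-h}\norm{\dot m(s+h)-\dot m(s)}\,ds.
  \]
  Thus the paths $S_\lambda(v_0,m)$ are equicontinuous in $H$. Their
  averages over time intervals of any fixed length are bounded in
  $W^{1,1}_0(D)\cap L^\infty(D)$, which is compactly embedded in $H$.
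  Hence their values form a totally bounded subset of $H$, and
  $(S_\lambda(v_0,m))_\lambda$ is relatively compact in $C([0,T];H)$.

  \emph{Step 3: conclusion.} The pairs considered in Step~2 contain a
  countable dense subset of $H\times\cM$. A diagonal argument and
  Step~1 yield $\lambda_n\to0$ such that $S_{\lambda_n}(v_0,m)$
  converges for \emph{every} $(v_0,m)\in H\times\cM$.

  Suppose that $u_0$ and $\int_0^\cdot G\,dW$ are bounded random
  variables in $H$ and $\cM$, respectively. Then
  $u_\lambda=S_\lambda(u_0,\int_0^\cdot G\,dW)$ almost surely, and
  $u_{\lambda_n}$ converges in $L^2(\Omega;C([0,T];H))$ by bounded
  convergence. Such data are dense: truncate $u_0$, project $G$ onto a
  finite-dimensional subspace of $C_c^\infty(D)$, and stop the
  stochastic integral when it leaves a large ball. The claim now
  follows from \eqref{eq:lip}.
\end{proof}

\subsection{Existence for additive noise}
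\begin{prop}\label{prop:ex}
  For all data $(u_0,G)$, the process $u=\cS(u_0,G)$ is the first
  component of a predictable renormalized strong solution to the
  additive equation that satisfies \eqref{eq:en}.
\end{prop}
\begin{proof}
  Write $u_n=u_{\lambda_n}$ and
  $\zeta_n=(\eta_n,\xi_n)=(\gamma^{\lambda_n}(\nabla u_n),\beta_{\lambda_n}(u_n))$.
  Let $\cI^n_\Theta$ and $\cE^n$ be the associated processes. We pass
  to subsequences without relabeling; this does not affect $u$.

  \emph{Step 1: weak limits.} It\^o's formula and
  Proposition~\ref{prop:conv} give
  \begin{equation}\label{eq:En}
    \int_0^t\!\!\int_D\zeta_n\cdot Lu_n=\cE^n(t)\longrightarrow\cE(t)
    \qquad\text{in }L^1(\Omega).
  \end{equation}
  By \eqref{eq:coer}, the sequences $(\nabla u_n)$ and $(\zeta_n)$ are
  therefore bounded and uniformly integrable in $L^1(Q)$. By the
  Dunford--Pettis theorem we may assume that $\nabla u_n\to\nabla u$
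  and $\zeta_n\to\zeta=(\eta,\xi)$ weakly in $L^1(Q)$. Closed
  subspaces are weakly closed, so $\zeta$ is predictable and
  $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$. Identity \eqref{eq:weak}
  follows by taking weak limits in $L^1(\Omega)$, and then using
  continuity in $t$ and separability in $\phi$.

  Let $\sigma_n=\gamma_{\lambda_n}(\nabla u_n)$ and
  $p_n=\nabla u_n-\lambda_n\sigma_n$. Then
  $(p_n,\sigma_n)\to(\nabla u,\eta)$ weakly in $L^1(Q)$, and
  $F(p_n,\sigma_n)=\sigma_n\cdot p_n\le\eta_n\cdot\nabla u_n$.
  Similarly, $r_n=u_n-\lambda_n\xi_n$ converges to $u$ in $L^1(Q)$,
  and $j(r_n)+j^*(\xi_n)\le\xi_nu_n$. By Lemma~\ref{lm:lim}(c), if
  $\psi_n\ge0$ are uniformly bounded and converge to $\psi$ in
  measure, then
  \begin{align}
    \int_Q\psi F(\nabla u,\eta)
      &\le\liminf\int_Q\psi_n\,\eta_n\cdot\nabla u_n,\label{eq:lsc1}\\
    \int_Q\psi\bigl(j(u)+j^*(\xi)\bigr)
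      &\le\liminf\int_Q\psi_n\,\xi_nu_n.\label{eq:lsc2}
  \end{align}
  In particular, $F(\nabla u,\eta)$ and $j(u)+j^*(\xi)$ are
  integrable. For $\psi_n=(1+\abs{u_n})^{-1}$, the right-hand side of
  \eqref{eq:lsc2} equals $\int_Q\psi\,\xi u$, by
  Lemma~\ref{lm:lim}(b). Hence $j(u)+j^*(\xi)=\xi u$, that is,
  $\xi\in\beta(u)$ a.e.

  \emph{Step 2: the chain rule for $u_n$.} Let $S(c)=\sqrt{1+c^2}$.
  Let $\cT$ consist of $C_c^\infty(\cO)$ and of the functions
  $\phi(x)S(c)$ with $\phi\in C_c^\infty(D)$. We claim that
  \begin{equation}\label{eq:chain}
    \cI^n_\Theta(t)
    =\int_0^t\!\!\int_D\Theta''(x,u_n)\,\eta_n\cdot\nabla u_n
    \qquad\forall\Theta\in\cT.
  \end{equation}
  The function $\Theta'$ and its first derivatives are bounded, so
  $v\mapsto\Theta'(\cdot,v)$ is continuous and of linear growth in
  $H^1(D)$. It maps $C_c^\infty(D)$ into itself, hence also
  $H^1_0(D)$ into itself. Let $P_N$ be the projection onto the first
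  $N$ eigenfunctions of the Dirichlet Laplacian. Apply the
  finite-dimensional It\^o formula to $\int_D\Theta(x,P_Nu_n)$. Since
  $P_N\to I$ strongly in $H^1_0(D)$, $H$ and $H^{-1}(D)$, letting
  $N\to\infty$ gives \eqref{eq:chain}.

  \emph{Step 3: the limit measure.} On the compact space
  $X=[0,T]\times\overline D\times[-\infty,\infty]$, define random
  measures by
  \[
    \nu_n(g)=\int_0^T\!\!\int_Dg(s,x,u_n)\,\eta_n\cdot\nabla u_n.
  \]
  We have $\nu_n(X)\le\cE^n(T)$. By \eqref{eq:En}, these masses are
  uniformly integrable and, along a subsequence, almost surely
  bounded. Take $(g_k)$ dense in $C(X)$. We may assume that, for each
  $k$, $\nu_n(g_k)$ converges weakly in $L^1(\Omega)$ to some
  $\ell_k$. By Mazur's lemma there are convex combinations
  $\tilde\nu_N$ of the $\nu_n$ such that
  $\E\abs{\tilde\nu_N(g_k)-\ell_k}\le2^{-N}$ for $k\le N$. Almost
  surely, $\tilde\nu_N$ then converges weakly* to a positive measure
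  $\nu$ with $\nu(g_k)=\ell_k$. By density,
  \begin{equation}\label{eq:nu}
    \nu_n(g)\longrightarrow\nu(g)\quad\text{weakly in }L^1(\Omega)
    \qquad\forall g\in C(X).
  \end{equation}
  Apply \eqref{eq:lsc1} with $\psi_n=1_A\,g(s,x,u_n)$, where $A\in\cF$
  and $g\ge0$. It follows that
  \begin{equation}\label{eq:mu}
    \mu(g):=\nu(g)-\int_0^T\!\!\int_Dg(s,x,u)F(\nabla u,\eta)
  \end{equation}
  defines almost surely a positive measure, of finite expected mass.

  Let $\Theta\in\cT$, and note that $\Theta''$ extends continuously to
  $X$, with value zero at $c=\pm\infty$. By Lemma~\ref{lm:lim}(b),
  $\cI^n_\Theta(t)\to\cI_\Theta(t)$ weakly in $L^1(\Omega)$ for every
  $t$, with a bound independent of $t$. Integrate \eqref{eq:chain}
  against a continuous function of $t$ and use \eqref{eq:nu}. We
  obtain, almost surely,
  \begin{equation}\label{eq:limchain}
    \cI_\Theta(t)=\nu(1_{[0,t]}\Theta'')
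  \end{equation}
  for a.e.\ $t$, hence for all $t<T$ by right continuity. For $t=T$
  the identity follows directly from \eqref{eq:chain} and
  \eqref{eq:nu}.

  \emph{Step 4: identification of $\eta$.} Let $\Theta=\phi S$, with
  $0\le\phi\in C_c^\infty(D)$. A superscript $\delta$ will denote
  convolution in $x$ with a standard mollifier. For small $\delta$ and
  $x\in\supp\phi$, \eqref{eq:weak} gives
  \[
    du^\delta(x)=(\div\eta^\delta-\xi^\delta)(x)\,dt+G^\delta(x)\,dW.
  \]
  Apply It\^o's formula to $S(u^\delta(x))$, take expectations,
  integrate against $\phi$, and integrate by parts. This yields
  \[
    \E\int_0^T\!\!\int_D\phi S''(u^\delta)\,\eta^\delta\cdot\nabla u^\delta
    =\E\cI^\delta_\Theta(T)\longrightarrow\E\cI_\Theta(T)
    =\E\nu(\phi S''),
  \]
  where $\cI^\delta_\Theta$ is built from the mollified processes. The
  inner integral on the left equals
  $-\int_DS'(u^\delta)\div(\phi\eta^\delta)$, so it is integrable in
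  $(\omega,t)$. By \eqref{eq:fitz} and Jensen's inequality,
  \[
    \eta^\delta\cdot\nabla u^\delta\le F(\nabla u^\delta,\eta^\delta)
    \le F(\nabla u,\eta)^\delta\qquad\text{on }\supp\phi.
  \]
  Since $0<S''\le1$, the integrand is bounded above by
  $\phi F(\nabla u,\eta)^\delta$, which converges in $L^1(Q)$.
  Lemma~\ref{lm:lim}(a) and \eqref{eq:mu} therefore give
  \[
    \int_Q\phi S''(u)F(\nabla u,\eta)+\E\mu(\phi S'')
    \le\int_Q\phi S''(u)\,\eta\cdot\nabla u.
  \]
  As $\phi$ is arbitrary, \eqref{eq:fitz} shows that
  $\eta\in\gamma(\nabla u)$ a.e., that
  $\eta\cdot\nabla u=F(\nabla u,\eta)\in L^1(Q)$, and that $\mu$ gives
  no mass to $[0,T]\times D\times\R$. Thus \eqref{eq:limchain} is
  \eqref{eq:ren}.

  Finally, take $\psi_n=1_{A\times(0,t)\times D}$ in \eqref{eq:lsc1}
  and \eqref{eq:lsc2}, and use \eqref{eq:En}. We get
  $\E1_A\int_0^t\int_D\zeta\cdot Lu\le\E1_A\cE(t)$ for all $A\in\cF$.
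  By continuity in $t$, this is \eqref{eq:en}.
\end{proof}

\subsection{Uniqueness for additive noise}\label{ssec:uniq}
We shall use a mollifier that shifts points into $D$. Since $D$ is
Lipschitz, there are finitely many nonnegative
$\phi_i\in C_c^\infty(\R^d)$, with $\sum_i\phi_i=1$ near
$\overline D$, and probability densities $\rho_i\in C_c^\infty(\R^d)$,
such that $x+\delta h\in D$ whenever $x\in\overline D\cap\supp\phi_i$,
$h\in\supp\rho_i$, and $\delta$ is small. Set
\begin{align*}
  \pi_\delta(x,y)&=\sum_i\phi_i(x)\,\delta^{-d}
     \rho_i\Bigl(\frac{y-x}{\delta}\Bigr),\\
  \pi'_\delta(x,y)&=(\nabla_x+\nabla_y)\pi_\delta(x,y)
     =\sum_i\nabla\phi_i(x)\,\delta^{-d}
     \rho_i\Bigl(\frac{y-x}{\delta}\Bigr).
\end{align*}
For $x\in\overline D$, the function $\pi_\delta(x,\cdot)$ is supported
in a compact set $K_\delta\subset D$ independent of $x$. Let
$\Pi_\delta f=\int_D\pi_\delta(x,\cdot)f(x)\,dx$, and define
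$\Pi'_\delta$ in the same way. These operators are bounded on
$L^p(D)$, $1\le p\le\infty$, uniformly in $\delta$. Moreover
$\Pi_\delta f\in C_c^\infty(D)$, and
\begin{equation}\label{eq:Pi}
  \begin{gathered}
    \Pi_\delta\to I,\quad\Pi'_\delta\to0
      \quad\text{strongly on }L^p(D),\ p<\infty,\\
    \nabla\Pi_\delta f=\Pi_\delta\nabla f+\Pi'_\delta f
      \qquad\forall f\in W^{1,1}_0(D).
  \end{gathered}
\end{equation}

Let $(u_i,\eta_i,\xi_i)$, $i=1,2$, be renormalized strong solutions to
the additive equation with the same data, and let $\mu_i$ be the
corresponding measures. Put $\theta_i=\eta_i\cdot\nabla u_i$ and fix
$t\in[0,T]$. For a smooth function $\Psi(a,b)$ with bounded first and
second derivatives, define
\begin{align*}
  \Lambda(\Psi):={}&\E\int_D\Psi\,\Big|_0^t
    +\E\int_0^t\!\!\int_D(\Psi_a\xi_1+\Psi_b\xi_2)\\
  &+\E\int_0^t\!\!\int_D\Bigl[
    (\Psi_{aa}+\Psi_{ab})\bigl(\theta_1-\tfrac12\abs{G}^2\bigr)
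   +(\Psi_{bb}+\Psi_{ab})\bigl(\theta_2-\tfrac12\abs{G}^2\bigr)\Bigr],
\end{align*}
where $\Psi$ and its derivatives are evaluated at $(u_1,u_2)$.

\begin{lemma}\label{lm:double}
  Suppose that $\Psi_{ab}\le0$ and that, for some $\kappa>0$, one of
  the following holds:
  \begin{itemize}
  \item[\textup{(a)}] $\Psi_{aa}\ge0$, and $\Psi=0$ for
    $\abs{a}\le\kappa$;
  \item[\textup{(b)}] $\Psi_{bb}\ge0$, and $\Psi=0$ for
    $\abs{b}\le\kappa$.
  \end{itemize}
  Then $\Lambda(\Psi)\le0$.
\end{lemma}
\begin{proof}
  Exchanging the two solutions if necessary, we may assume (a). In
  this proof, functions with index $1$ are evaluated at $x$ and those
  with index $2$ at $y$. We write $G_1=G(x)$, $G_2=G(y)$ and
  $\iint=\int_D\int_D\,dx\,dy$.

  For $\Theta^i\in C_c^\infty(\cO)$, \eqref{eq:ren} shows that
  $\int_D\Theta^i(\cdot,u_i)$ is a bounded continuous semimartingale,
  the sum of a square-integrable martingale and a process of
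  integrable variation. For
  $\Xi(x,a,y,b)=\Theta^1(x,a)\Theta^2(y,b)$, It\^o's product rule gives
  \begin{equation}\label{eq:prod}
  \begin{split}
    \E\iint\Xi\,\Big|_0^t
    &+\E\int_0^t\!\!\iint\bigl(\eta_1\cdot\nabla_x\Xi_a
       +\eta_2\cdot\nabla_y\Xi_b+\Xi_{aa}\theta_1+\Xi_{bb}\theta_2
       +\Xi_a\xi_1+\Xi_b\xi_2\bigr)\\
    &-\frac12\E\int_0^t\!\!\iint\bigl(\Xi_{aa}\abs{G_1}^2
       +2\Xi_{ab}\,G_1\cdot G_2+\Xi_{bb}\abs{G_2}^2\bigr)\\
    &=-\E\int_{\{s\le t\}}\int_D\Xi_{aa}\,dy\,d\mu_1
      -\E\int_{\{s\le t\}}\int_D\Xi_{bb}\,dx\,d\mu_2.
  \end{split}
  \end{equation}
  Here $a=u_1(s,x)$ and $b=u_2(s,y)$, except that $(s,x,a)$ is the
  variable of integration for $\mu_1$, and $(s,y,b)$ for $\mu_2$. The
  gradients $\nabla_x$, $\nabla_y$ are taken at fixed $a$, $b$. Every
  term is linear in $\Xi$ and bounded by a multiple of
  $\norm{\Xi}_{C^2}$. Sums of tensor products are dense in
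  $C_c^\infty(\cO\times\cO)$, so \eqref{eq:prod} holds for all $\Xi$
  in this space.

  Identity \eqref{eq:prod} also holds for
  $\Xi=\pi_\delta(x,y)\Psi(a,b)$. Indeed, multiply this function by
  $\chi_0(y)\chi_1(a/R)\chi_1(b/R)$, where $\chi_0\in C_c^\infty(D)$
  equals $1$ near $K_\delta$ and $\chi_1\in C_c^\infty(\R)$ equals $1$
  near $0$. By (a), the product belongs to $C_c^\infty(\cO\times\cO)$.
  The factor $\chi_0$ has no effect for $x\in\overline D$, and we can
  let $R\to\infty$ by dominated convergence, since $\Psi$ grows at
  most linearly. For this $\Xi$ the integral against $\mu_2$ vanishes,
  because $\partial D\cap K_\delta=\emptyset$, and the integral
  against $\mu_1$ is nonnegative. So the left-hand side of
  \eqref{eq:prod} is nonpositive.

  We now estimate the two flux terms for a.e.\ fixed $(\omega,s)$.
  Substitute $\nabla_x\pi_\delta=\pi'_\delta-\nabla_y\pi_\delta$ in
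  the first and $\nabla_y\pi_\delta=\pi'_\delta-\nabla_x\pi_\delta$ in
  the second, and integrate by parts in $y$ and in $x$, respectively.
  There are no boundary terms: $\pi_\delta(x,\cdot)$ has compact
  support in $D$, and $\Psi_b(u_1(\cdot),b)\in W^{1,1}_0(D)$ because
  $\Psi_b(0,b)=0$. Hence
  \begin{align*}
    &\iint(\Psi_a\eta_1\cdot\nabla_x\pi_\delta
       +\Psi_b\eta_2\cdot\nabla_y\pi_\delta)\\
    &\qquad=\iint(\Psi_a\eta_1+\Psi_b\eta_2)\cdot\pi'_\delta
       +\iint\pi_\delta\Psi_{ab}
        (\eta_1\cdot\nabla u_2+\eta_2\cdot\nabla u_1)\\
    &\qquad\ge\iint(\Psi_a\eta_1+\Psi_b\eta_2)\cdot\pi'_\delta
       +\iint\pi_\delta\Psi_{ab}(\theta_1+\theta_2),
  \end{align*}
  by the monotonicity of $\gamma$ and the sign of $\Psi_{ab}$.

  Insert this bound in \eqref{eq:prod}. In the remaining time
  integrals, a bounded continuous function of $(u_1,u_2)$ multiplies
  either an element of $L^1(Q)$, evaluated at $x$ or at $y$, or
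  $G_1\cdot G_2$. We can therefore write $y=x+\delta h$ and let
  $\delta\to0$, by continuity of translations in $L^1$ and $L^2$. The
  term containing $\pi'_\delta$ tends to zero, since
  $\sum_i\nabla\phi_i=0$ in $D$. The other terms converge to
  $\Lambda(\Psi)$.
\end{proof}

\begin{prop}\label{prop:uniq}
  We have $u_1=u_2$.
\end{prop}
\begin{proof}
  Fix $\kappa>0$. Let $\Phi$ be a smooth convex function that vanishes
  on $(-\infty,3\kappa]$ and is affine and positive on
  $[4\kappa,\infty)$. Let $\chi$ be smooth and nondecreasing, equal to
  $0$ on $(-\infty,\kappa]$ and to $1$ on $[2\kappa,\infty)$. Write
  $\Phi(a-b)=\Psi^1+\Psi^2$, where
  \[
    \Psi^1(a,b)=\int_{-\infty}^a\chi(r)\Phi'(r-b)\,dr,\qquad
    \Psi^2(a,b)=\int_{-\infty}^a(1-\chi(r))\Phi'(r-b)\,dr.
  \]
  Both functions have bounded first and second derivatives, and
  nonpositive mixed derivative. Moreover, $\Psi^1=0$ for
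  $a\le\kappa$, $\Psi^2=0$ for $b\ge-\kappa$, and
  \begin{align*}
    \Psi^1_{aa}&=\chi'(a)\Phi'(a-b)+\chi(a)\Phi''(a-b)\ge0,\\
    \Psi^2_{bb}&=(1-\chi(a))\Phi''(a-b)
       +\int_{-\infty}^a\chi'(r)\Phi''(r-b)\,dr\ge0.
  \end{align*}
  Lemma~\ref{lm:double} applies to both. Since $\Lambda$ is linear,
  \[
    \E\int_D\Phi(u_1(t)-u_2(t))
    +\E\int_0^t\!\!\int_D\Phi'(u_1-u_2)(\xi_1-\xi_2)\le0.
  \]
  The second term is nonnegative by the monotonicity of $\beta$, so
  $u_1(t)\le u_2(t)+4\kappa$ a.e.\ in $\Omega\times D$. Let
  $\kappa\to0$ and exchange the two solutions.
\end{proof}

\subsection{Multiplicative noise}\label{ssec:mult}
Consider the map $v\mapsto\cS(u_0,B(\cdot,v))$ on the adapted elements
of $L^2(\Omega;C([0,T];H))$. By \eqref{eq:lip} and (A3), some iterate
of this map is a contraction, so it has a unique fixed point $u$. The
same estimate and Gronwall's lemma show that $u_0\mapsto u$ is
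Lipschitz continuous. Proposition~\ref{prop:ex}, applied with
$G=B(\cdot,u)$, provides $\eta$ and $\xi$. Up to this point $D$ may be
any bounded open set.

Now let $D$ be Lipschitz. A renormalized strong solution
$(\tilde u,\tilde\eta,\tilde\xi)$ to \eqref{eq:0} is also one for the
additive equation with $G=B(\cdot,\tilde u)$. By
Propositions~\ref{prop:ex} and~\ref{prop:uniq},
$\tilde u=\cS(u_0,B(\cdot,\tilde u))$, whence $\tilde u=u$. Then
\eqref{eq:weak} gives $-\div\tilde\eta+\tilde\xi=-\div\eta+\xi$ as
distributions on $D$, for a.e.\ $(\omega,t)$. This completes the proof
of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:energy}}\label{sec:energy}
As in \S\ref{ssec:mult}, it suffices to treat the additive equation.
Let $(u_i,\zeta_i)$, $i=1,2$, be strong solutions with the same data
$(u_0,G)$, and put
$\theta=\zeta_1\cdot Lu_1+\zeta_2\cdot Lu_2\in L^1(Q)$. For a function
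$f$ of time, set
\[
  f_\eps(t)=\frac1\eps\int_0^te^{-(t-s)/\eps}f(s)\,ds.
\]
Then $f_\eps(0)=0$ and $\dot f_\eps=(f-f_\eps)/\eps$. If
$f\in L^1(Q)$, then $f_\eps\to f$ in $L^1(Q)$.

\subsection{A reverse energy inequality}
\begin{lemma}\label{lm:rev}
  Assume \eqref{eq:one}, and let $\bar u=(u_1+u_2)/2$. For every
  $t\in(0,T]$,
  \begin{equation}\label{eq:rev}
    \E\norm{u_0}^2+\E\int_0^t\norm{G}^2_{\cL^2}
    \le\E\norm{\bar u(t)}^2+\E\int_0^t\!\!\int_D\theta.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\bar\zeta=(\bar\eta,\bar\xi)=(\zeta_1+\zeta_2)/2$. Denote by
  $T_R$ the truncation at levels $\pm R$, and set
  \[
    v^R=\tfrac12(T_Ru_1+T_Ru_2),\qquad Z=(\Pi_\delta v^R)_\eps.
  \]
  The process $Z$ is adapted, supported in $K_\delta$, and bounded in
  $C^1([0,T];C^m(\R^d))$ for every $m$. By \eqref{eq:weak} and the
  product rule,
  \begin{equation}\label{eq:Z}
    \E\int_0^t\ip{\bar u}{\dot Z}-\E\ip{\bar u(t)}{Z(t)}
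    =\E\int_0^t\!\!\int_D\bar\zeta\cdot LZ.
  \end{equation}
  The graph $\beta$ satisfies \eqref{eq:one} as well, by
  \eqref{eq:FY}. The right-hand side of \eqref{eq:one} is nonnegative,
  and truncation multiplies $u_i$ and $\nabla u_i$ by factors in
  $[0,1]$. Therefore
  \[
    \bar\zeta(s,x)\cdot Lv^R(s',x')
    \le C\bigl(1+\theta(s,x)+\theta(s',x')\bigr),
  \]
  with $C$ independent of $R$. Averaging in $(s',x')$ and using
  \eqref{eq:Pi}, we obtain
  \[
    \bar\zeta\cdot LZ\le C\bigl(1+\theta+(\Pi_\delta\theta)_\eps\bigr)
    +\abs{\bar\eta}\,\abs{(\Pi'_\delta v^R)_\eps}.
  \]
  As $\delta\to0$, the right-hand side converges in $L^1(Q)$ to
  $C(1+\theta+\theta_\eps)$. Indeed, $(\Pi'_\delta v^R)_\eps$ is
  uniformly bounded and tends to zero in measure. We let $\delta\to0$
  and then $R\to\infty$ in \eqref{eq:Z}, applying
  Lemma~\ref{lm:lim}(a) each time:
  \[
    \E\int_0^t\ip{\bar u}{\partial_s\bar u_\eps}
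    -\E\ip{\bar u(t)}{\bar u_\eps(t)}
    \le\E\int_0^t\!\!\int_D\bar\zeta\cdot L\bar u_\eps.
  \]
  The first integral equals
  $\frac12\norm{\bar u_\eps(t)}^2+\frac1\eps\int_0^t\norm{\bar u-\bar u_\eps}^2$.
  Also, $\bar\zeta\cdot L\bar u_\eps\le C(1+\theta+\theta_\eps)$, and
  $\bar\zeta\cdot L\bar u\le\theta/2$ by monotonicity. A third
  application of Lemma~\ref{lm:lim}(a) gives
  \begin{equation}\label{eq:up}
    \limsup_{\eps\to0}\frac1\eps\E\int_0^t\norm{\bar u-\bar u_\eps}^2
    \le\frac12\E\norm{\bar u(t)}^2+\frac12\E\int_0^t\!\!\int_D\theta.
  \end{equation}

  To bound the left-hand side from below, take $e\in C_c^\infty(D)$.
  Then $Y=\ip{\bar u}{e}$ is a continuous real semimartingale, and
  $N=Y-Y_\eps$ satisfies $dN=dY-\eps^{-1}N\,ds$, $N(0)=Y(0)$. Thus
  \[
    \frac1\eps\int_0^tN^2=\frac12Y(0)^2-\frac12N(t)^2
    +\int_0^tN\,dY+\frac12\int_0^t\abs{G^*e}^2.
  \]
  We have $\abs{N(s)}\le2\sup_{r\le s}\abs{Y(r)}$, and $N(s)\to0$ for
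  every $s>0$. By dominated convergence for stochastic integrals, the
  right-hand side tends in probability to
  $\frac12\ip{u_0}{e}^2+\frac12\int_0^t\abs{G^*e}^2$. Let $e$ run
  through an orthonormal basis of $H$ contained in $C_c^\infty(D)$.
  Fatou's lemma and \eqref{eq:up} then give \eqref{eq:rev}.
\end{proof}

\subsection{Uniqueness}
\emph{Part \textup{(i)}.} Suppose that both solutions satisfy
\eqref{eq:en} in expectation. Adding the two inequalities and using
\eqref{eq:rev}, we find
\[
  \tfrac12\E\norm{u_1(t)}^2+\tfrac12\E\norm{u_2(t)}^2
  \le\E\norm{\bar u(t)}^2.
\]
By the parallelogram law, $u_1(t)=u_2(t)$. Next, apply
Lemma~\ref{lm:rev} to two copies of the solution of
Proposition~\ref{prop:ex}. This gives
$\E\cE(t)\le\E\int_0^t\int_D\zeta\cdot Lu$, so \eqref{eq:en} is an
equality almost surely for each $t$. By continuity it is an equality
for all $t$ simultaneously.

\smallskip\noindent
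\emph{Part \textup{(ii)}.} Set $w=u_1-u_2$ and
$(f,g)=\zeta_1-\zeta_2$. The noise cancels, so we may fix $\omega$.
Since $w(0)=0$, we have $\dot w_\eps=\div f_\eps-g_\eps$ in the sense
of distributions, with $\dot w_\eps\in C([0,T];H)$. Let $h=\arctan$
and $\hat h(r)=\int_0^rh$. Test the equation with
$\Pi_\delta h(w_\eps)$. By \eqref{eq:two},
\begin{equation}\label{eq:dom}
  \abs{f_\eps(s,x)\cdot\nabla w_\eps(s,x')}
  \le C\bigl(1+\theta_\eps(s,x)+\theta_\eps(s,x')\bigr),
\end{equation}
and hence
\[
  \abs{f_\eps\cdot\nabla\Pi_\delta h(w_\eps)}
  \le C\bigl(1+\theta_\eps+\Pi_\delta\theta_\eps+\abs{f_\eps}\bigr).
\]
Since $h$ is bounded, \eqref{eq:Pi} and Lemma~\ref{lm:lim}(a) allow us
to let $\delta\to0$:
\[
  \int_D\hat h(w_\eps(t))+\int_0^t\!\!\int_D
  \bigl(h'(w_\eps)f_\eps\cdot\nabla w_\eps+g_\eps h(w_\eps)\bigr)=0.
\]
The bound \eqref{eq:dom} also holds for $x'=x$, so we can let
$\eps\to0$ in the same way. In the limit, $f\cdot\nabla w\ge0$ and
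$g\,h(w)\ge0$ by monotonicity. Therefore $\int_D\hat h(w(t))\le0$,
that is, $w=0$.\qed

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}
We construct a nonzero $v\in W^{1,p}_0(D)\cap H$ such that
\begin{equation}\label{eq:stat}
  k(\nabla v)\in L^1(D),\qquad-\div\nabla k(\nabla v)+v=0
  \quad\text{in the sense of distributions}.
\end{equation}
This suffices. Indeed, $\abs{\nabla k}\le C(1+k)$ and
$0\le\nabla k(z)\cdot z\le qk(z)$, so $(v,\nabla k(\nabla v),v)$ is a
time-independent strong solution with $u_0=v$. It violates
\eqref{eq:en}, because $\cE=0$ and $v\ne0$. As $\gamma$ and $\beta$
are single-valued, its first component differs from that of the
solution given by Theorem~\ref{thm:main}.

We may assume that $0\in D$. Write $x=(x_1,x_2,x'')$, and let
$(r,\vartheta)$ be polar coordinates for $(x_1,x_2)$. Let
$h(\vartheta)$ equal $1$ on $(0,\pi/2)$, $-1$ on $(\pi,3\pi/2)$, and
$0$ elsewhere. The field
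\[
  b(x)=h(\vartheta)\,r^{-2}(x_1,x_2,0)
\]
is integrable on $D$ and satisfies $0\le b_1,b_2\le1/r$. For every
bounded measurable $g(\vartheta)$ and $\psi\in C_c^\infty(D)$,
integration in $r$ gives
\begin{equation}\label{eq:polar}
  \int_Dg\,b\cdot\nabla\psi
  =-\int_0^{2\pi}gh\,d\vartheta\int_{\R^{d-2}}\psi(0,0,x'')\,dx'',
\end{equation}
where the last integral means $\psi(0)$ if $d=2$. Taking $g=1$, we see
that $\div b=0$.

Now let $g$ be continuous and $2\pi$-periodic, equal to $-1$ on
$[0,\pi/2]$, to $1$ on $[\pi,3\pi/2]$, and affine on the two remaining
intervals. As a function of $x$, it has gradient
$g'(\vartheta)r^{-1}(-\sin\vartheta,\cos\vartheta,0)$. Thus
$g\in W^{1,p}_{\mathrm{loc}}(\R^d)$, because $p<2$, and
\[
  \partial_1g\le0,\qquad\partial_2g\le0,\qquad b\cdot\nabla g=0.
\]
Choose $0\le\psi\in C_c^\infty(D)$ with $\psi(0)>0$, and put
$v_0=\psi g$. Then $(\partial_iv_0)^+\le\abs{\nabla\psi}$ for $i=1,2$,
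so $k(\nabla v_0)\in L^1(D)$. By \eqref{eq:polar},
\[
  \int_Db\cdot\nabla v_0=\pi\int_{\R^{d-2}}\psi(0,0,x'')\,dx''>0.
\]

On $W^{1,p}_0(D)\cap H$, consider the functional
\[
  J(v)=\int_D\Bigl(k(\nabla v)-b\cdot\nabla v+\tfrac12v^2\Bigr).
\]
With $q'=q/(q-1)$, Young's inequality gives
\[
  b\cdot z\le\frac{z_1^++z_2^+}{r}\le\tfrac12k(z)+Cr^{-q'},
\]
and $r^{-q'}\in L^1(D)$ because $q'<2$. Hence $J$ takes values in
$(-\infty,+\infty]$ and is convex, lower semicontinuous and coercive.
It therefore has a minimizer $v$. For $0<s\le1$,
\[
  J(sv_0)\le s^p\int_D\Bigl(k(\nabla v_0)+\tfrac12v_0^2\Bigr)
  -s\int_Db\cdot\nabla v_0,
\]
which is negative for small $s$. So $J(v)<0$. It follows that $v\ne0$,
and that $k(\nabla v)$ and $b\cdot\nabla v$ are integrable.

Finally, let $\phi\in C_c^\infty(D)$. For $\abs{s}\le1$ we have
$\abs{\nabla k(\nabla v+s\nabla\phi)}\le C(1+k(\nabla v))$, so we can
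differentiate $J(v+s\phi)$ at $s=0$. This gives
\[
  \int_D\bigl(\nabla k(\nabla v)\cdot\nabla\phi+v\phi\bigr)
  =\int_Db\cdot\nabla\phi=0,
\]
which proves \eqref{eq:stat}.\qed

\end{document}
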